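\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtema}{{\sc Theorem}}
\renewcommand{\themtema}{\Alph{mtema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\title{Counting the 2-D strange attractors of Expanding Baker Maps: power laws and exact formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the two-dimensional tent map $\Lambda_t$ has at least $c\,(t-1/\sqrt2)^{-\kappa}$ strange attractors for every $t\in(1/\sqrt2,1]$, where $\kappa=1-\log2/\log(3+2\sqrt2)\approx0.607$. This follows from a lower bound valid on the whole two-parameter family of Expanding Baker Maps in which $\Lambda_t$ renormalizes. For that family we compute the exact number of attractors at most parameters with expansion rate $a$ close to one, and we show that the least number of attractors has order exactly $(a-1)^{-\kappa}$. Power laws are also obtained for all rotation angles whose order is divisible by four.

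2020 AMS Classification: Primary: 37C70, 37D45; Secondary: 37E20. Key words and phrases: piecewise linear maps, renormalization, coexistence of strange attractors.
\end{abstract}

\section{Introduction}

The strange attractors constructed for H\'enon-like maps in \cite{BC,MV} expand in one direction only. Expanding Baker Maps (\textit{EBMs}) were introduced in \cite{PRTV} as piecewise linear models for attractors with two expanding directions, such as those observed near homoclinic tangencies in dimension three. This paper is about how many such attractors an \textit{EBM} has.

\begin{definition}
A compact set $\mathcal A=f(\mathcal A)$ is an \textbf{attractor} of $f$ if it contains a dense orbit and the set of points whose orbits converge to $\mathcal A$ has nonempty interior. It is \textbf{strange} if $\|Df^n\|$ grows exponentially along some dense orbit.
\end{definition}

Given a unit vector $n$ and a number $r$, the \textit{fold} onto the half-plane $\{z\cdot n\le r\}$ is the map
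\[
F_{n,r}(z)=z-2\max\{z\cdot n-r,0\}\,n .
\]
Let $\mathcal T$ be the triangle with vertices $(0,0)$, $(1,1)$, $(2,0)$. Let $F_1$ and $F_2$ be the folds onto $\{x\le1\}$ and $\{x+y\le b\}$. The \textit{two-dimensional tent maps} are the self-maps of $\mathcal T$ given by
\[
\Lambda_t=\begin{pmatrix}t&t\\ t&-t\end{pmatrix}\circ F_1,\qquad \tfrac1{\sqrt2}<t\le1 .
\]
Their renormalization leads to the family $\mathbb F$ of self-maps of $\mathcal T$
\[
\Psi_{a,b}=a\,F_2\circ F_1,\qquad (a,b)\in\mathcal P=\{(a,b):\ a>1,\ b\ge1,\ ab\le2\}.
\]
All attractors of these maps are strange and have nonempty interior, and each map has finitely many (Lemma \ref{traps}). We denote by $N(a,b)$ the number of attractors of $\Psi_{a,b}$.

Pumari\~no, Rodr\'{\i}guez and Vigil \cite{PRV1} found two regions of $\mathcal P$ in which $\Psi_{a,b}^2$ contains a product of tent maps. They found a third region in which $\Psi_{a,b}$ is renormalizable in $\mathbb F$ in two ways, by operators $H_\Delta$ and $H_\Pi$. They deduced that for each $n$ there is \emph{some} interval of values of $t$ on which $\Lambda_t$ has at least $2^n$ strange attractors. In \cite{PRV2} they showed that every compact invariant set with nonempty interior contains a strange attractor, and obtained open sets of parameters with $2^n$ attractors of $4^n$ pieces each. \textit{EBMs} with an arbitrary rotation angle, and the splitting and coexistence of their attractors, are studied in \cite{MPRV}. Coexisting attractors coming from products of skew tent maps are counted in \cite{Si}. As far as we know, neither a growth rate nor an exact count near $(a,b)=(1,\sqrt2)$ has been given.

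Throughout the paper,
\[
\lambda=3+2\sqrt2,\qquad \beta=\frac{\log2}{\log\lambda}=0.3932\ldots,\qquad \kappa=1-\beta=0.6067\ldots
\]
We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

\begin{mtema}\label{A}
The following statements hold.
\begin{itemize}
\item[i)] There is $c>0$ such that, for every $(a,b)\in\mathcal P$,
\[
N(a,b)\ge c\,\frac{\big(a-1+|b-\sqrt2|\big)^{\beta}}{a-1}.
\]
\item[ii)] For each $\delta\in(0,\frac12)$ there is $L>0$ with the following property. Let $(a,b)\in\mathcal P$ and $u=(b\sqrt a-\sqrt2)/(b\sqrt a+\sqrt2)$. If $|u|\ge L\log a$ and, for some integers $k,n\ge0$,
\[
\lambda^{-k-2+\delta}\le|u|\le\lambda^{-k-1-\delta},\qquad 2^{1/2^{n+1}}<a\le2^{1/2^n},
\]
then $N(a,b)=2^{\,n-k-2}$.
\item[iii)] As $a\to1$,
\[
\min_{1\le b\le 2/a}N(a,b)\asymp(a-1)^{-\kappa}.
\]
\end{itemize}
\end{mtema}

At the parameters in ii), the bound in i) is attained up to a constant factor. In particular, ii) gives $N(a,b)$ exactly, for all $a$ close to $1$, whenever $b\in(1,2)$ is fixed and different from $\sqrt2$ and from the terms of the sequence $\frac32,\frac43,\frac{10}7,\frac75,\ldots$ defined by $|b-\sqrt2|/(b+\sqrt2)=\lambda^{-j}$.

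For the tent maps we obtain a bound that holds at every parameter.

\begin{mtema}\label{B}
There is $c>0$ such that, for every $t\in(\frac1{\sqrt2},1]$, the map $\Lambda_t$ has at least
\[
c\,\Big(t-\frac1{\sqrt2}\Big)^{-\kappa}
\]
strange attractors. In particular, for some $c'>0$ and all $n$, it has at least $2^n$ of them on the whole interval $\frac1{\sqrt2}<t\le\frac1{\sqrt2}+c'2^{-n/\kappa}$.
\end{mtema}

The exponent can be compared with the earlier methods as follows. Near $(1,\sqrt2)$, renormalization multiplies $\log a$ by $4$ and $|u|$ by about $\lambda$. Counting one attractor in each restrictive domain therefore gives the exponent $\beta\approx0.39$. Following a single operator until a product of tent maps appears, as in \cite{PRV1}, gives $1-2\beta\approx0.21$ at special parameters. We show that the two effects multiply, so that $\kappa=\beta+(1-2\beta)$. To do this on all of $\mathcal P$ we must treat the parameters lying between the three regions of \cite{PRV1}, where the return map has three folds. For the exact count we must also prove that renormalization misses no attractor.

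By Theorem \ref{A} iii), the exponent $\kappa$ is optimal for the family $\mathbb F$. We do not prove a matching upper bound along the particular curve formed by the maps $\Lambda_t$; see Remark \ref{upper}.

The method also applies to the family considered in \cite{MPRV}. Let $\Gamma_{a,\theta}=aR_\theta\circ F_{n,1}$, where $R_\theta$ is the rotation by $\theta$. The map $\Lambda_t$ is affinely conjugate to $\Gamma_{\sqrt2t,\,3\pi/4}$. Put $\kappa_4=1$, put $\kappa_q=0$ for $q\equiv2\pmod4$, and define
\[
\kappa_q=\frac{\log2}{\log\lambda_q}+\Big(1-\frac{\log(q/2)}{\log\lambda_q}\Big)\kappa_{q/2},\qquad \lambda_q=\cot^2\frac\pi q,\qquad q=8,12,16,\ldots
\]
These last exponents are positive. For instance $\kappa_8=\kappa$, $\kappa_{12}\approx0.263$ and $\kappa_{16}\approx0.431$.

\begin{mtema}\label{C}
Suppose that $R_\theta$ has finite order $q$, divisible by $4$. There is $c>0$ such that $\Gamma_{a,\theta}$ has at least $c\,(a-1)^{-\kappa_q}$ strange attractors for every $a>1$ close enough to $1$.
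\end{mtema}

Section \ref{count} reduces the counting of attractors to the counting of invariant sets. Section \ref{ren} develops the renormalization scheme. Theorems \ref{A} and \ref{B} are proved in Section \ref{proofAB}, and Theorem \ref{C} in Section \ref{proofC}.

\section{Counting strange attractors}\label{count}

\subsection{Traps}

A \textit{folding map} of $\mathbb R^d$, $d=1,2$, is a finite composition of folds and affine similarities with two properties. First, the product $a$ of the similarity ratios, called the \textit{ratio} of the map, exceeds $1$. Second, the orthogonal parts of the similarities and of the reflections involved generate a finite group. All the maps in the theorems above are folding maps, and so are their powers.

A \textit{trap} of $f$ is a compact set $Z$ with nonempty interior such that $f(Z)\subset Z$. The existence part of the next lemma is known for $\mathbb F$ \cite{PRV2}. The proof below is an elementary form of the usual comparison of expansion with local complexity; compare \cite{Bu,Ts}.

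\begin{lemma}\label{traps}
The attractors of a folding map $f$ are exactly its minimal traps. They are strange and have pairwise disjoint interiors. Every trap contains at least one attractor, and at most finitely many.
\end{lemma}

\begin{proof}
Each $f^n$ is a similarity of ratio $a^n$ on the components of the complement of finitely many lines (points, if $d=1$). These lines have at most $m$ directions, with $m$ independent of $n$. Fix $n$ with $a^n\ge2^{m+1}$. Choose $\rho>0$ so that a ball of radius at most $\rho$ meets at most one of the lines of $f^n$ in each direction. A line can be avoided by passing to a ball of half the radius. Hence the image under $f^n$ of a ball of radius $r\le\rho$ contains a ball of radius $2r$. It follows that every trap contains a ball of radius $\rho$.

Given a trap $Z$, choose finitely many balls in $Z$ such that every ball of radius $\rho$ in $Z$ contains one of them. The closures of their forward orbits are traps, and every trap in $Z$ contains one of these closures. So $Z$ contains at least one minimal trap and only finitely many. If the interiors of two minimal traps meet, their intersection is a trap, so they coincide.

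Let $\mathcal A$ be a minimal trap. Then $f(\mathcal A)=\mathcal A$, and $\mathcal A$ is the closure of the forward orbit of any ball contained in it. Thus $\mathcal A$ is the closure of its interior, and $f$ is topologically transitive on it. By Baire's theorem, a residual subset of $\mathcal A$ consists of points with dense orbit lying on none of the countably many lines above. At these points $\|Df^n\|=a^n$, so $\mathcal A$ is a strange attractor.

Conversely, let $\mathcal A$ be an attractor. By Baire's theorem, some ball $U$ of points converging to $\mathcal A$ has bounded forward orbit. The closure of this orbit contains a minimal trap $\mathcal B$. Some iterate of $U$ then contains an open subset of $\mathcal B$, and hence a point whose orbit is dense in $\mathcal B$. Therefore $\mathcal B\subset\mathcal A$. A dense orbit of $\mathcal A$ enters $\mathcal B$, and its tails are dense because $f(\mathcal A)=\mathcal A$. So $\mathcal A=\mathcal B$.
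\end{proof}

\begin{lemma}\label{powers}
A folding map $f$ permutes the attractors of $f^p$ in cycles of length at most $p$. The attractors of $f$ are exactly the unions of these cycles.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a minimal trap of $f^p$. If $\mathcal B'\subset f(\mathcal B)$ is a trap of $f^p$, then $f^{p-1}(\mathcal B')=\mathcal B$, so $f(\mathcal B)=f^p(\mathcal B')\subset\mathcal B'$. Thus $f(\mathcal B)$ is also minimal. A trap of $f$ contained in $\bigcup_{j<p}f^j(\mathcal B)$ meets some $f^j(\mathcal B)$ in a set with nonempty interior. It therefore contains $f^j(\mathcal B)$, and hence the whole union. Finally, every trap of $f$ contains such a union.
\end{proof}

\subsection{Direct products of one-dimensional maps}

The next count appears in \cite{PRV1}.

\begin{lemma}\label{tent}
Let $\tau_a(x)=a(1-|x-1|)$ with $2^{1/2^{n+1}}<a\le2^{1/2^n}$, $n\ge0$. Then $\tau_a\times\tau_a$ has exactly $2^n$ attractors in $[0,a]^2$.
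\end{lemma}

\begin{proof}
We use the classical description of tent maps \cite{BB}. There is a cycle of $2^n$ intervals $J_i$ with disjoint interiors, which all but countably many points of $[0,a]$ eventually enter. Moreover, every subinterval of $J_i$ has an iterate under $\tau_a^{2^n}$ equal to $J_i$. So the attractors of $(\tau_a\times\tau_a)^{2^n}$ are the $4^n$ rectangles $J_i\times J_j$. They form $2^n$ cycles.
\end{proof}

We also need a version for maps with several folds.

\begin{lemma}\label{product}
Let $X,Y$ be nondegenerate compact intervals. Let $U_1,U_2$ be folding maps of $\mathbb R$ with $U_1(X)\subset Y$ and $U_2(Y)\subset X$, and let $s$ be the product of their ratios. Then $(U_2U_1)\times(U_1U_2)$ has at least $\log2/(2\log s)$ pairwise disjoint traps in $X\times Y$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subset X$ be an attractor of $U=U_2U_1$, and let $J$ be a nondegenerate component of $\mathcal A$. Let $m\ge1$ be the least integer such that $U^m(J)$ meets $J$. Then $U^m(J)\subset J$, and the intervals $J_i=U^i(J)$, $0\le i<m$, are pairwise disjoint. Minimality of $\mathcal A$ implies that $J$ is a minimal trap of $U^m$, so $U^m$ is transitive on $J$.

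A transitive continuous interval map has topological entropy at least $\frac12\log2$ \cite{Bl,Ru}. An interval map with Lipschitz constant $s^m$ has entropy at most $m\log s$. Hence $m\ge\log2/(2\log s)$.

The intervals $U_1(J_i)$ are pairwise disjoint, since their images under $U_2$ are. With indices taken modulo $m$, the sets $\bigcup_iJ_i\times U_1(J_{i+k})$, $0\le k<m$, are the required traps.
\end{proof}

\section{Renormalization scheme}\label{ren}

\subsection{Wedge maps}

Let $q\ge4$ be even, and put $\varphi=2\pi/q$ and $\omega=\cos\varphi$. Let $n_1,n_2$ be unit vectors at angle $\varphi$. Consider the cone and the kites
\begin{gather*}
V=\{\alpha_1n_1+\alpha_2n_2:\ \alpha_1,\alpha_2\ge0\},\\
K(\rho_1,\rho_2)=\{z\in V:\ z\cdot n_1\le\rho_1,\ z\cdot n_2\le\rho_2\}.
\end{gather*}
From now on $F_i=F_{n_i,r_i}$, with $r_1,r_2>0$. The fold $F_i$ changes only the coordinate $\alpha_i$, and never increases it. Since $\omega\ge0$, neither fold increases $z\cdot n_1$ or $z\cdot n_2$.

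\begin{lemma}\label{kite}
If $\rho_1+\omega\rho_2\le2r_1$ and $\rho_2+\omega\rho_1\le2r_2$, then $F_1$ and $F_2$ map $K(\rho_1,\rho_2)$ into itself, and $F_2F_1$ maps it into $K(r_1,r_2)$.
\end{lemma}

\begin{proof}
If $F_1$ moves $z$, the new value of $\alpha_1$ is $2r_1-z\cdot n_1-\omega\alpha_2\ge2r_1-\rho_1-\omega\rho_2\ge0$. The same holds for $F_2$. So both folds keep the kite inside $V$, and the rest follows from the preceding remarks.
\end{proof}

A \textit{wedge map of order $q$} is a map $\Phi=aF_2F_1$ with $a>1$. Its kite is $K=K(ar_1,ar_2)$. Up to similarity, $\Phi$ is determined by
\[
\ell=\log a,\qquad v=\frac12\log\frac{\sqrt a\,r_2}{r_1}.
\]
We always write $u=\tanh v$. When $K$ is a trap, $N_q(\ell,v)$ denotes the number of attractors in $K$. The image of $\Phi$ lies in $\{z\cdot n_1\le ar_1,\ z\cdot n_2\le ar_2\}$, so
\begin{equation}\label{inK}
\text{every attractor of $\Phi$ contained in $V$ is contained in $K$.}
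\end{equation}

For $q=4$ the map $\Phi|_K$ is conjugate to $\tau_a\times\tau_a$. By Lemma \ref{tent},
\begin{equation}\label{N4}
N_4(\ell,v)=2^{\lfloor\log_2(\log2/\ell)\rfloor}\qquad(0<\ell\le\log2).
\end{equation}
For $q>4$ put $v_q=\frac12\log(1/\omega)$, so that $\tanh v_q=\frac{1-\omega}{1+\omega}=1/\lambda_q$. By Lemma \ref{kite}, $K$ is a trap when $\ell$ is small, uniformly for $v$ in compact subsets of $(-v_q,v_q)$.

The map $\Psi_{a,b}$ is the wedge map of order $8$ with $n_1=(1,0)$, $n_2=(1,1)/\sqrt2$, $r_1=1$ and $r_2=b/\sqrt2$. Here $\lambda_8=\lambda$, and $u$ is the number in Theorem \ref{A}. The set $\mathcal P$ becomes $\{0<\ell\le\log2,\ |v|\le v_8-\ell/4\}$. Since $\Psi_{a,b}(\mathcal T)=K\subset\mathcal T$, we have $N(a,b)=N_8(\ell,v)$.

\subsection{The interior fixed point}\label{fixed}

Assume that $q\ge8$ is divisible by $4$ and that $|v|<v_q$. Put $p=q/2$. Let $s_i$ be the reflection in the line $\{z\cdot n_i=r_i\}$, and let $P$ be the fixed point of the similarity $as_2s_1$. Set $d_1=P\cdot n_1-r_1$ and $d_2=s_1(P)\cdot n_2-r_2$. The fixed point equation reads
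\begin{equation}\label{P}
P=\frac{2a}{a-1}(d_1n_1+d_2n_2).
\end{equation}
Put $D_0=d_1$ and $D_1=\sqrt a\,d_2$. Substituting \eqref{P} into the definitions of $d_1$ and $d_2$ gives
\begin{equation}\label{D}
\begin{aligned}
(a-1)\,r_1&=(a+1)D_0+2\omega\sqrt a\,D_1,\\
(a-1)\sqrt a\,r_2&=2\omega\sqrt a\,D_0+(a+1)D_1 .
\end{aligned}
\end{equation}
Taking the sum and the difference, we find $D_0+D_1>0$ and
\[
\frac{D_1-D_0}{D_1+D_0}=\lambda_q(\ell)\,u,\qquad \lambda_q(\ell):=\frac{\cosh(\ell/2)+\omega}{\cosh(\ell/2)-\omega}=\lambda_q-O(\ell^2).
\]
As $\lambda_q(\ell)\le\lambda_q$ and $|u|<1/\lambda_q$, both $D_0$ and $D_1$ are positive. We define
\begin{equation}\label{w}
w=\frac12\log\frac{D_1}{D_0},\qquad\text{so that}\qquad\tanh w=\lambda_q(\ell)\tanh v .
\end{equation}

A fold onto a half-plane equals the fold onto the opposite half-plane followed by the reflection in their common boundary. Hence $\Phi=as_2s_1G_1G_0$ on the whole plane, where $G_0$ and $G_1$ are the folds onto $\{z\cdot n_1\ge r_1\}$ and $\{s_1(z)\cdot n_2\ge r_2\}$.

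Now move the origin to $P$, and measure angles so that $n_1$ has angle $0$ and $n_2$ has angle $\varphi$. Then $\Phi=aR\,G_1G_0$, where $R$ is the rotation by $2\varphi$, of order $p$. The outer normals of $G_0$ and $G_1$ have angles $\pi$ and $-\varphi$, and their lines are at distances $d_1$ and $d_2$ from $P$. Moving all the factors $aR$ to the left, we obtain
\begin{equation}\label{normal}
\begin{gathered}
\Phi^p=a^p\,G_{q-1}\cdots G_1G_0,\qquad G_j=F_{m_j,\delta_j},\\
\arg m_j=\pi+j(\pi-\varphi),\qquad \delta_j=a^{-j/2}D_{j\bmod2}.
\end{gathered}
\end{equation}
Here $\pi-\varphi=(p-1)\varphi$ and $(p-1)^2\equiv1\pmod q$. So $m_0,\dots,m_{q-1}$ are $q$ equally spaced directions, and $m_{j+p-1}$ is obtained by turning $m_j$ through the angle $\varphi$.

\subsection{The invariant polygon}

Restrictive domains in sectors around a fixed point come from \cite{PRV1}; see also \cite{MPRV}. The next lemma shows that these domains account for all nearby attractors.

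Let $f=aR\,G_{s-1}\cdots G_0$, where $R$ is a rotation of order $p$ and the $G_j$ are folds onto half-planes containing the origin in their interior. As above, $f^p=a^pG_{sp-1}\cdots G_0$ with $G_j=F_{m_j,\delta_j}$. Keep $R$ and the normals $m_j$ fixed.

Given positive numbers $\bar\delta_j$, let $Q=\bigcap_j\{z\cdot m_j\le\bar\delta_j\}$. We call $(\bar\delta_j)$ \textit{regular of order $q'$}, with $q'\ge4$ even, if there are $q'$ indices, called \textit{active}, such that:
\begin{itemize}
\item their normals form an $R$-invariant set of $q'$ equally spaced directions;
\item $\bar\delta_jm_j\cdot m_i<\bar\delta_i$ whenever $j$ is active and $i\ne j$;
\item the lines $\{z\cdot m_i=\bar\delta_i\}$ with inactive $i$ do not meet $Q$.
\end{itemize}
Pairs of adjacent active normals span $q'$ cones, which $R$ permutes freely.

\begin{lemma}\label{polygon}
Let $(\bar\delta_j)$ be regular of order $q'$, and let $\mathcal D\supset2Q$ be a disc centred at the origin. Suppose that $a>1$ is close enough to $1$ and that the $\delta_j$ are close enough to the $\bar\delta_j$.
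\begin{itemize}
\item[a)] Let $W$ be the cone spanned by adjacent active normals $m_j,m_{j'}$, with $j<j'$. The kite $K_W$ of the wedge map $a^pG_{j'}G_j$ is a trap of $f^p$, and on $K_W$ the two maps coincide.
\item[b)] Choose one cone $W$ in each $R$-orbit. The number of attractors of $f$ in $\mathcal D$ is the sum, over the chosen cones, of the numbers of attractors of $f^p$ in $K_W$.
\end{itemize}
The required closeness is uniform over compact sets of regular $(\bar\delta_j)$ with the same active indices.
\end{lemma}

\begin{proof}
By regularity, each active line carries a side of $Q$ having $\bar\delta_jm_j$ in its relative interior. So $Q\cap W$ is the quadrilateral with vertices $0$, $\bar\delta_jm_j$, $\bar\delta_{j'}m_{j'}$ and a vertex of $Q$. It lies strictly inside all the half-planes with indices other than $j,j'$.

Fix a small $\eta>0$, and let $K_W^\eta$ be the kite in $W$ with bounds $(1+\eta)\bar\delta_j$ and $(1+\eta)\bar\delta_{j'}$. If $\eta$ is small and the parameters are close enough, then $K_W\subset K_W^\eta$, and all folds other than $G_j,G_{j'}$ are the identity on $K_W^\eta$. Lemma \ref{kite} applies to $K_W^\eta$, because $\bar\delta_{j'}m_{j'}\cdot m_j<\bar\delta_j$ and $\bar\delta_jm_j\cdot m_{j'}<\bar\delta_{j'}$. Therefore $f^p=a^pG_{j'}G_j$ on $K_W^\eta$, and $f^p(K_W^\eta)\subset K_W$. This proves a). Since every fold preserves $K_W^\eta$, we also have
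\begin{equation}\label{cones}
f^i(K_W)\subset R^i(W)\qquad(0\le i<p).
\end{equation}

Next, let $z\in\mathcal D$ lie in no $K_W^\eta$. Then $z\cdot m_j>(1+\eta)\bar\delta_j$ for some active $j$. Apply the folds to $z$ in order, and let $2e_i$ be the displacement caused by $G_i$. We have
\[
2\sum_ie_i\ge z\cdot m_j-\delta_j\ge\eta\bar\delta_j/2 .
\]
The fold $G_i$ lowers the squared norm by exactly $4\delta_ie_i$. Hence, for $a$ close to $1$,
\[
|f^p(z)|^2=a^{2p}\Big(|z|^2-4\sum_i\delta_ie_i\Big)\le|z|^2-c ,
\]
with $c>0$ independent of $z$. So every $f^p$-orbit that stays in $\mathcal D$ enters some $K_W$. Applying this to a dense orbit, we see that every attractor of $f^p$ in $\mathcal D$ lies in some $K_W$.

By \eqref{cones}, the $f$-cycle of an attractor in $K_W$ has length $p$ and visits each cone of the $R$-orbit of $W$ once. It stays in $\mathcal D$, because $|f(z)|\le a|z|$. Now b) follows from Lemma \ref{powers}. All the conditions used are open, which gives the uniformity.
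\end{proof}

\subsection{The renormalization operators}

We return to the setting of Section \ref{fixed}.

\begin{proposition}\label{step}
For every $\delta>0$ there is $\ell_0>0$ such that the following holds for $\ell\le\ell_0$.
\begin{itemize}
\item[a)] If $|w|\le v_q-\delta$, then
\[
N_q(\ell,v)=N_q\big(p\ell,\tfrac\ell4+w\big)+N_q\big(p\ell,\tfrac\ell4-w\big).
\]
\item[b)] If $v_q+\delta\le|w|\le1/\delta$, then $N_q(\ell,v)=N_p\big(p\ell,\tfrac{(p-2)\ell}4\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Normalize $r_1=1$. In both cases $w$ is bounded. By \eqref{w}, $v$ stays in a compact subset of $(-v_q,v_q)$, so $K$ is a trap. By \eqref{D}, $D_0\asymp D_1\asymp\ell$.

We first show that all attractors in $K$ lie within $O(\ell)$ of $P$. Let $(\alpha_1^*,\alpha_2^*)$ be the coordinates of the point where the two fold lines meet. Then $\alpha_1^*=(r_1-\omega r_2)/(1-\omega^2)$, and symmetrically for $\alpha_2^*$. Both numbers are bounded away from $0$.

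Take an orbit starting in $K$ with $\alpha_1,\alpha_2>0$. As long as $F_1$ does not move the point, $\alpha_1$ is multiplied by $a$ at each step. So $F_1$ eventually moves it. Immediately after any such move,
\[
\alpha_1+\omega\alpha_2\ge(2-a)r_1,\qquad\omega\alpha_1+\alpha_2\le ar_2 ,
\]
and these inequalities give $\alpha_1\ge\alpha_1^*-O(\ell)$. Between moves $\alpha_1$ increases, so this bound holds from then on. In the same way $\alpha_2\ge\alpha_2^*-O(\ell)$ eventually. The inequalities defining $K$ then give $\alpha_i\le\alpha_i^*+O(\ell)$.

This applies to $P$ and to a dense orbit of each attractor. Hence all attractors in $K$ lie in the disc $\mathcal D$ of centre $P$ and radius $MD_0$, for some large $M=M(\delta)$. Conversely, $\mathcal D\subset V$ for small $\ell$ by \eqref{P}. By \eqref{inK}, $N_q(\ell,v)$ is therefore the number of attractors in $\mathcal D$.

Rescale so that $D_0=1$, and apply Lemma \ref{polygon} to \eqref{normal}, with $\bar\delta_j=D_{j\bmod2}$.

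In case a), the ratio $D_1/D_0$ lies in a compact subset of $(\omega,1/\omega)$. So $(\bar\delta_j)$ is regular of order $q$, with all indices active. There are two $R$-orbits of cones, represented by the pairs $(j,j')=(0,p-1)$ and $(1,p)$. The corresponding wedge maps have ratio $a^p$. Their second parameters are
\[
\frac12\log\frac{a^{p/2}\delta_{p-1}}{\delta_0}=\frac\ell4+w,\qquad \frac12\log\frac{a^{p/2}\delta_p}{\delta_1}=\frac\ell4-w .
\]

In case b), let $D_i$ be the smaller of $D_0,D_1$. The lines with $j\equiv i\pmod2$ bound a regular $p$-gon of circumradius $D_i/\omega<D_{1-i}$. So $(\bar\delta_j)$ is regular of order $p$, with these indices active. There is one orbit of cones, represented by $(i,i+2)$. Its second parameter is $\frac12\log(a^{p/2}\delta_{i+2}/\delta_i)=(p-2)\ell/4$.
\end{proof}

We call the two parameters on the right of a) the \textit{children} of $(\ell,v)$. For $q=8$ they are given by the operators $H_\Pi$ and $H_\Delta$ of \cite{PRV1}, the latter up to the sign of $v$.

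The children satisfy $|v'|=\big||w|\pm\ell/4\big|$. By \eqref{w}, it follows that $\big||u'|-\lambda_q|u|\big|\le\ell/3$ when $\ell$ is small. Also $\lambda_q-p>q^2/\pi^2-1-q/2>4/3$ for $q\ge8$. So a descendant $(\ell_j,v_j)$ in the $j$-th generation satisfies
\begin{equation}\label{spread}
\ell_j=p^j\ell,\qquad\Big|\lambda_q^{-j}|u_j|-|u|\Big|\le\frac\ell3\sum_{i<j}\frac{p^i}{\lambda_q^{i+1}}\le\frac\ell4 .
\end{equation}
(Here and below, a subscript on $v$ or $u$ denotes the generation, except in the constant $v_q$.)

\begin{proposition}\label{tree}
For every $\delta\in(0,\frac12)$ there is $L$ such that, if $|u|\ge L\ell$ and $\lambda_q^{-k-2+\delta}\le|u|\le\lambda_q^{-k-1-\delta}$ for an integer $k\ge0$, then
\[
N_q(\ell,v)=2^kN_p\Big(p^{k+1}\ell,\ \frac{(p-2)p^k\ell}4\Big).
\]
\end{proposition}

\begin{proof}
For $j\le k$ we have $\ell_j\le\lambda_q^k\ell\le\ell/|u|\le1/L$, which is as small as we wish. For $L$ large, \eqref{w} and \eqref{spread} show inductively that every descendant in generation $j\le k$ has
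\[
\lambda_q^{\,j-k-1+\delta/2}\le\tanh|w|\le\lambda_q^{\,j-k-\delta/2}.
\]
Recall that $\tanh v_q=1/\lambda_q$. So Proposition \ref{step} a) applies in the generations $j<k$, with a margin depending only on $\delta$. Part b) applies to each of the $2^k$ descendants in generation $k$.
\end{proof}

\subsection{The transition region}

Proposition \ref{step} says nothing when $|w|$ is near $v_q$. For $q=8$, the octagon $Q$ then degenerates to a square and three folds act near each corner. The next result shows that the number of attractors does not drop there.

\begin{proposition}\label{gap}
There are $c,\ell_0>0$ with the following property. Let $q=8$, $|v|<v_8$ and $\ell\le\ell_0$, and suppose that $K$ is a trap. If $|w|\ge v_8-\frac1{50}$, then $N_8(\ell,v)\ge c/\ell$.
\end{proposition}

\begin{proof}
Let $D_i$ be the smaller of $D_0,D_1$ in \eqref{normal}. The normals $m_i$ and $m_{i+2}$ are orthogonal, and $m_{i+5}$ bisects them. Use them as the $x$- and $y$-axes, with origin $P$ and unit of length $\delta_{i+2}$. Then $G_i$, $G_{i+2}$ and $G_{i+5}$ are the folds onto
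\[
\{x\le a\},\qquad\{y\le1\},\qquad\{x+y\le h\},\qquad h=\sqrt2\,e^{2|w|}a^{-3/2}.
\]
The other five folds are the identity on the square $S=[\frac12,\frac32]^2$. Indeed, their distances are at least $a^{-5/2}$, while their normals satisfy $z\cdot m_j\le1/\sqrt2$ on $S$.

Put
\[
\mu=a^4,\qquad\varepsilon=\mu-1,\qquad\sigma=a+1-h,\qquad B=\mu\sigma-\varepsilon .
\]
Then $a=1+\varepsilon/4+O(\varepsilon^2)$. Since $e^{2v_8}=\sqrt2$, the hypothesis on $w$ gives $\sigma\le1/8$ for small $\ell$.

Let $T(y)=1-|\mu y-1|$. After conjugation by the homothety of ratio $\mu$, the map $\Phi^4$ becomes
\[
g(x,y)=G_{i+5}\big(aT(x/a),\,T(y)\big)
\]
at all points whose successive images under the homothety and the three folds stay in $S$. This will hold on all the sets used below. We find a product structure in two ways, according to the size of $B$.

\medskip
\noindent\textit{Case 1: $B<\varepsilon^2/5$.} We find an invariant set on which $G_{i+5}$ never acts. In this case
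\[
h=a+1-\frac{\varepsilon+B}{\mu}>a+1-\varepsilon+\tfrac45\varepsilon^2-O(\varepsilon^3).
\]
Let $I_0=[1-3\varepsilon^3,1]$ and $I_k=T^k(I_0)$ for $k=1,2,3$. For $y=1-s\in I_0$, direct computation gives
\begin{align*}
T(y)&=1-\varepsilon+\mu s,& T^2(y)&=1-\varepsilon^2+\mu^2s,\\
T^3(y)&=1-\varepsilon+\varepsilon^2+\varepsilon^3-\mu^3s,& T^4(y)&=1-|2\varepsilon^3+\varepsilon^4-\mu^4s| .
\end{align*}
In particular $T(I_3)\subset I_0$. Consider the rectangles $aI_k\times I_{k+1}$, with indices modulo $4$. On them
\[
x+y=a+1-\varepsilon+\chi_k\varepsilon^2+O(\varepsilon^3),\qquad(\chi_0,\chi_1,\chi_2,\chi_3)=\big(0,-\tfrac54,0,\tfrac34\big).
\]
Since $\frac34<\frac45$, all four rectangles lie in $\{x+y<h\}$. So $g$ maps each of them into the next, and $G_{i+5}$ acts trivially. On $aI_0\times I_1$, the map $g^4$ is therefore $T^4\times T^4$, up to rescaling $x$. Apply Lemma \ref{product} with $U_1=T$ and $U_2=T^3$. It gives at least $\log2/(32\ell)$ disjoint traps of $\Phi^{16}$.

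\medskip
\noindent\textit{Case 2: $B\ge\varepsilon^2/5$.} We find an invariant set on which $G_{i+5}$ always reflects. Use the coordinates $\xi=\mu x-a$ and $\eta=\mu y-1$. If $|\xi|+|\eta|\le\sigma$, then $aT(x/a)+T(y)\ge h$. So $G_{i+5}$ acts as $(x,y)\mapsto(h-y,h-x)$, and
\begin{gather*}
g(\xi,\eta)=\big(U_2(\eta),U_1(\xi)\big),\\
U_1(\xi)=\mu|\xi|-B,\qquad U_2(\eta)=\mu|\eta|-B+\varepsilon(a-1).
\end{gather*}
Set
\[
C=U_2(-B)=\varepsilon B+\varepsilon(a-1),\qquad X=[-C,C],\qquad Y=[-B,\mu C-B].
\]
Then $U_1(X)=Y$. We have $\mu C/B\le\frac54+O(\varepsilon)<2$, so $Y\subset[-B,B]$ and $U_2\le C$ on $Y$. Since $Y$ has length $\mu C$ and $U_2$ is $\mu$-Lipschitz, we also have $U_2\ge C-\mu^2C\ge-C$ on $Y$. Thus $U_2(Y)\subset X$.

On $X\times Y$ we have $|\xi|+|\eta|\le C+B$. Moreover, since $\sigma\le1/8$,
\[
C+B-\sigma=\varepsilon\big((\mu+1)\sigma-\mu+a-1\big)<0 .
\]
So the formula for $g$ is valid on $X\times Y$, this rectangle is invariant, and $g^2=(U_2U_1)\times(U_1U_2)$ on it. Lemma \ref{product} gives at least $\log2/(16\ell)$ disjoint traps of $\Phi^8$.

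\medskip
In both cases Lemmas \ref{traps} and \ref{powers} give at least $c/\ell$ attractors of $\Phi$. They lie within distance $3D_i\le3\sqrt a\min\{d_1,d_2\}$ of $P$. By \eqref{P}, the distance from $P$ to the boundary of $V$ is at least $\frac{2a}{a-1}\min\{d_1,d_2\}\sin\varphi$. So for small $\ell$ these attractors lie in $V$, and by \eqref{inK} they lie in $K$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{proofAB}

In this section $q=8$ and $p=4$.

\begin{proof}[Proof of Theorem \ref{A}]
i) On $\mathcal P$ we have $\ell\asymp a-1$ and $\ell+|u|\asymp a-1+|b-\sqrt2|$. So it suffices to prove that
\begin{equation}\label{goal}
N_8(\ell,v)\ge c\,(\ell+|u|)^\beta/\ell .
\end{equation}

Fix $\ell_0$ small enough for Proposition \ref{step} with $\delta=\frac1{50}$, for Proposition \ref{gap} and for \eqref{spread}. Assume also that $\ell_0<\frac1{50}$ and $\lambda_8(\ell_0)\ge4$. Build a binary tree with root $(\ell,v)$ as follows. A node whose first parameter is at most $\ell_0$, and for which $|w|\le v_8-\frac1{50}$, is given its two children. Every other node is a leaf. The tree is finite, because the first parameter is multiplied by $4$ in each generation. At every node $|v|<v_8$ and the kite is a trap.

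By Proposition \ref{step} a), $N_8(\ell,v)$ is the sum of the values of $N_8$ at the leaves. There is $c_1>0$ such that a leaf in generation $j$ contributes at least $c_1/(4^j\ell)$. This follows from Proposition \ref{gap} if $4^j\ell\le\ell_0$, and from $N_8\ge1$ otherwise.

Suppose first that $|u|\ge\ell/2$. By \eqref{spread}, every node in generation $j$ satisfies $1>|u_j|\ge\lambda^j|u|/2$. Hence $2^{-j}\ge(|u|/2)^\beta$. In a finite binary tree in which every node has two children or none, the sum of $2^{-j}$ over the leaves equals $1$. Therefore
\[
N_8(\ell,v)\ge\frac{c_1}\ell\sum_{\text{leaves}}4^{-j}\ge\frac{c_1}{\ell}\Big(\frac{|u|}2\Big)^\beta ,
\]
which gives \eqref{goal}.

Suppose now that $|u|<\ell/2$. In each generation follow the child with $|v'|=|w|+\ell/4$. By \eqref{w} and the convexity of $\operatorname{artanh}$ on $[0,1)$, we have $|w|\ge4|v|$. So the ratio $|v|/\ell$ increases by at least $1/16$ at each step. Within nine steps we reach either a leaf or a node with $|v_j|\ge9\ell_j/16$. In the second case $|u_j|\ge\ell_j/2$, and the previous paragraph applies to that node. Either way $N_8(\ell,v)\ge c\,\ell^{\beta-1}$, which gives \eqref{goal}.

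\smallskip
ii) For $L$ large we have $4^{k+1}\ell\le4/L<\log2$. Proposition \ref{tree} and \eqref{N4} then give
\[
N(a,b)=2^k\cdot2^{\,n-2(k+1)}=2^{\,n-k-2}.
\]

iii) The lower bound follows from i). For the upper bound, take $L$ from ii) with $\delta=\frac14$. Let $k$ be the largest integer with $\lambda^{-k-3/2}\ge L\ell$, and choose $b$ so that $u=\lambda^{-k-3/2}$. For $a$ close to $1$ we have $k\ge0$ and $(a,b)\in\mathcal P$. Since $2^{-k}\asymp\ell^\beta$ and $2^n\asymp1/\ell$, part ii) gives $N(a,b)\asymp\ell^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $A_t$ be the matrix in the definition of $\Lambda_t$. Then $A_t^2=2t^2I$, and $A_t^{-1}F_1A_t$ is the fold onto $\{x+y\le1/t\}$. Hence
\[
\Lambda_t^2=\Psi_{2t^2,\,1/t},\qquad(2t^2,1/t)\in\mathcal P .
\]
By Lemma \ref{powers}, $\Lambda_t$ has at least $\frac12N(2t^2,1/t)$ attractors. By Theorem \ref{A} i), this number is at least a constant times $(2t^2-1)^{-\kappa}\asymp(t-1/\sqrt2)^{-\kappa}$. The attractors are strange by Lemma \ref{traps}.
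\end{proof}

\begin{remark}
The depth of renormalization can also be determined. The map $\Lambda_t^2$ has $v=0$. If $|v|\le\ell/8$ and $\ell$ is small, then $|w|\le3\ell/4$, so one child satisfies $|v'|\le\ell/2=\ell'/8$. Hence $\Lambda_t^2$ admits $n$ successive renormalizations of this kind inside $\mathbb F$ whenever $t-1/\sqrt2\le c\,4^{-n}$. The order $4^{-n}$ cannot be improved, since $a^{4^n}\le2$ is necessary.
\end{remark}

\begin{remark}
For $k=0$, Theorem \ref{A} ii) gives $2^{n-2}$ attractors, whereas Propositions 1 and 2 of \cite{PRV1} state $2^{n-1}$. The latter is the number of attractors of $\Psi_{a,b}^2$. The map $\Psi_{a,b}$ exchanges them in pairs.
\end{remark}

\begin{remark}\label{upper}
Let $\ell=\log(2t^2)$ be small. By \eqref{spread}, Proposition \ref{step} a) applies to all descendants of $(\ell,0)$ up to a generation $k$ with $\lambda^k\ell\asymp1$. So the number of attractors of $\Lambda_t$ is at most a sum of $2^k$ numbers $N(a',b')$ with $\log a'=4^k\ell$. A uniform bound $N(a,b)\le C/(a-1)$ on $\mathcal P$ would therefore make Theorem \ref{B} sharp at every $t$. We have not proved such a bound; the main obstacle is the transition region.
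\end{remark}

\section{Proof of Theorem \ref{C}}\label{proofC}

Apply Lemma \ref{polygon} to $f=\Gamma_{a,\theta}$. Here $m_j=R_\theta^{-j}n$ and $\delta_j=a^{-j}$ for $0\le j<q$, and the choice $\bar\delta_j=1$ is regular of order $q$. The wedge map associated with an adjacent pair $(0,j)$ has $\ell=q\log a$ and $v=\frac12(\frac q2-j)\log a$, so $|v|\le\ell/4$. It is therefore enough to prove the following claim for every even $q\ge4$:
\begin{equation}\label{claim}
N_q(\ell,v)\ge c_q\,\ell^{-\kappa_q}\qquad\text{for small $\ell$ and $|v|\le\ell/4$.}
\end{equation}
For $q=4$ this follows from \eqref{N4}. For $q\equiv2\pmod4$ it only says that the trap $K$ contains an attractor. So let $q\ge8$ be divisible by $4$, and assume \eqref{claim} for $p=q/2$. We shall find a descendant in a bounded generation to which Proposition \ref{tree} applies.

Fix $m\ge2$. For small $\ell$, the descendants in the first $m$ generations have $v=O(\ell)$, so their children satisfy $|v'|=\big|\lambda_q|v|\pm\ell/4\big|+O(\ell^3)$. Consider two branches. The first always takes the plus sign. The second takes the minus sign at the second step only; the expression inside the absolute value stays positive there because $\lambda_q>p$. As first $\ell\to0$ and then $m\to\infty$, the quantity $\lambda_q^{-m}|u_m|/\ell$ on these branches approaches, uniformly in $v$,
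\[
X_1=\frac{|v|}\ell+\frac1{4(\lambda_q-p)},\qquad X_2=X_1-\frac p{2\lambda_q^2},
\]
respectively.

Since $4p(\lambda_q-p)\le\lambda_q^2$, we have $X_2\ge X_1/2$. Both numbers lie in a compact subset of $(0,\infty)$, and $\lambda_q>4$. So there is $\delta=\delta(q)>0$ with
\[
4\delta\le\log_{\lambda_q}(X_1/X_2)\le\tfrac12 .
\]
Consequently, one of the two numbers $\log_{\lambda_q}(\ell X_i)$ is at distance at least $2\delta$ from $\mathbb Z$. Take the corresponding branch.

Choose $m$ large, depending only on $q$, and then $\ell$ small. Then $\log_{\lambda_q}|u_m|$ is at distance at least $\delta$ from $\mathbb Z$. Also $|u_m|/\ell_m\ge\frac12X_i(\lambda_q/p)^m\ge L$, where $L$ is given by Proposition \ref{tree}. That proposition therefore applies to $(\ell_m,v_m)$, with an integer $k$ such that $\lambda_q^{-k}\asymp\ell$.

The resulting wedge map of order $p$ has first parameter $\ell'=p^{k+1}\ell_m\asymp p^k\ell$, which tends to $0$ with $\ell$. Its second parameter lies in $[0,\ell'/4]$. By the induction hypothesis,
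\[
N_q(\ell,v)\ge N_q(\ell_m,v_m)\ge c\,2^k(p^k\ell)^{-\kappa_p}.
\]
Since $2^k\asymp\ell^{-\log2/\log\lambda_q}$ and $p^k\asymp\ell^{-\log p/\log\lambda_q}$, the right-hand side has order $\ell^{-\kappa_q}$. This proves \eqref{claim}, and with it Theorem \ref{C}. \qed

\begin{thebibliography}{99}

\bibitem{BC} M. Benedicks and L. Carleson, The dynamics of the H\'enon map, \textit{Ann. of Math.} 133 (1991), 73--169.

\bibitem{Bl} A. M. Blokh, Sensitive mappings of an interval, \textit{Uspekhi Mat. Nauk} 37 (1982), 189--190.

\bibitem{BB} K. Brucks and H. Bruin, \textit{Topics from One-Dimensional Dynamics}, Cambridge University Press, 2004.

\bibitem{Bu} J. Buzzi, Absolutely continuous invariant probability measures for arbitrary expanding piecewise $\mathbb R$-analytic mappings of the plane, \textit{Ergodic Theory Dynam. Systems} 20 (2000), 697--708.

\bibitem{MPRV} A. Marqu\'es-Lobeiras, A. Pumari\~no, J. A. Rodr\'{\i}guez and E. Vigil, Splitting and coexistence of 2-D strange attractors in a general family of Expanding Baker Maps, mp\_arc 23-14 (2023).

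\bibitem{MV} L. Mora and M. Viana, Abundance of strange attractors, \textit{Acta Math.} 171 (1993), 1--71.

\bibitem{PRTV} A. Pumari\~no, J. A. Rodr\'{\i}guez, J. C. Tatjer and E. Vigil, Expanding Baker maps as models for the dynamics emerging from 3D-homoclinic bifurcations, \textit{Discrete Contin. Dyn. Syst. Ser. B} 19 (2014).

\bibitem{PRV1} A. Pumari\~no, J. A. Rodr\'{\i}guez and E. Vigil, Renormalization of two-dimensional piecewise linear maps: Abundance of 2-D strange attractors, arXiv:1703.03964 (2017).

\bibitem{PRV2} A. Pumari\~no, J. A. Rodr\'{\i}guez and E. Vigil, Persistent two-dimensional strange attractors for a two-parameter family of Expanding Baker Maps, \textit{Discrete Contin. Dyn. Syst. Ser. B} 24 (2019).

\bibitem{Ru} S. Ruette, \textit{Chaos on the Interval}, University Lecture Series 67, Amer. Math. Soc., 2017.

\bibitem{Si} D. J. W. Simpson, Border-collision bifurcations from stable fixed points to any number of coexisting chaotic attractors, arXiv:2207.10251 (2022).

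\bibitem{Ts} M. Tsujii, Absolutely continuous invariant measures for expanding piecewise linear maps, \textit{Invent. Math.} 143 (2001), 349--373.

\end{thebibliography}

\end{document}
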